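\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{SO_3(\mathbb R)}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Jeq}{J_{\mathrm{eq}}}
\newcommand{\feq}{f_{\mathrm{eq},0}}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}

\title{Body-attitude alignment: a variance bound, entropy along a line, and a short proof of exponential stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
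We consider the nonlinear Fokker--Planck equation on~$\SO$ which describes the alignment of noisy rigid bodies. Frouvelle proved that two families of its steady states are locally exponentially stable in relative entropy: the uniform distribution for a mass~$\rho<6$, and the most concentrated von Mises distributions for~$\rho>\rho^*$.

We give a short and self-contained proof of this theorem, in the same range and with explicit constants. A one-dimensional computation bounds a variance at equilibrium. The two estimates needed on the free energy then follow from the nonnegativity of the relative entropy along a single line of von Mises distributions. Neither the classification of the steady states nor the stability analysis of an auxiliary BGK model is used.
\end{abstract}

\section*{Introduction}

Alignment in competition with noise is a basic source of phase transitions in collective motion. For agents described by a unit vector, the kinetic transition was analysed by Frouvelle and Liu~\cite{FL}. Degond, Frouvelle and Merino-Aceituno~\cite{DFM} introduced a model in which each agent carries a rotation matrix. In its homogeneous and non-normalized version, the transition is of first order and involves two thresholds for the mass, $\rho^*\approx4.58$ and~$\rho_c=6$. Together with Diez~\cite{DDFM}, the same authors classified the steady states, using the work of Wang and Hoffman~\cite{WH} on rodlike polymers, and determined their stability for a BGK equation.

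Exponential stability for the Fokker--Planck equation is the main result of Frouvelle~\cite[Theorem~3]{F}. His proof takes from~\cite{DDFM} the signature of the Hessian of the BGK potential on diagonal matrices. It passes to general matrices through a special singular value decomposition and Horn's description of the diagonals of rotations. Taylor estimates and the Csisz\'ar--Kullback--Pinsker inequality then connect this potential to the free energy, and a separate estimate on the moment equation identifies the limit. Two later works are close to parts of this argument. Monmarch\'e and Reygner~\cite{MR} give a general theory of local nonlinear logarithmic Sobolev inequalities, with a criterion involving a fixed point problem to be analysed for each model. Guan, Wang and Zhao~\cite{GWZ} determine the sign of the second variation for the polymer model in every dimension.

Our aim is to prove Frouvelle's theorem without the BGK potential and the reductions attached to it. The idea is the following. Given a density~$f$, draw the line of matrices which starts at the closest equilibrium flux and passes through the flux of~$f$. Consider the entropy of~$f$ relative to the von Mises distributions indexed by this line. Its second derivative is a variance, and this variance is small enough to force the entropy to keep decreasing \emph{beyond} the flux of~$f$. Since an entropy cannot become negative, we obtain at once the coercivity of the free energy and its control by the dissipation. This is the main simplification. The variance bound is also proved here, so the stability results of~\cite{DDFM} are not needed.

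Several ingredients are borrowed. From~\cite{F} we keep the entropy identity~\eqref{HG} and the use of a logarithmic Sobolev inequality for the von Mises distribution of parameter equal to the current flux. The variance bound is a form of the nondegeneracy found in~\cite{DDFM,GWZ}. Integrations by parts like~\eqref{ibp1}--\eqref{ibp2}, and the counting of roots through the sign of a second derivative, are familiar in that literature~\cite{WH,DDFM,GWZ}. Bounding an entropy from below by exponential tilting is classical, see for instance~\cite{BG}. The final estimate of the length of the trajectory is \L ojasiewicz's argument, used for such equations in~\cite{MR}.

Section~\ref{sec-setting} introduces the equation and the standard facts that we use. Section~\ref{sec-variance} establishes the variance bound, and Section~\ref{sec-line} deduces the estimates on the free energy. Theorem~\ref{thm-main} is stated and proved in Section~\ref{sec-exponential}, which ends with a few comments.

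\section{The Fokker--Planck equation and its free energy}
\label{sec-setting}

We equip~$M_3(\R)$ with the scalar product~$A\cdot B=\frac12\Tr(AB^\top)$, and~$\SO$ with the induced metric and the Haar probability measure~$\d A$. Integrals without a domain are over~$\SO$. The rotation of angle~$\theta\in[0,\pi]$ around~$\bn\in\mathbb S^2$ is
\begin{equation}\label{rodrigues}
A=\cos\theta\,I_3+\sin\theta\,[\bn]_\times+(1-\cos\theta)\,\bn\bn^\top,
\end{equation}
where~$[\bn]_\times$ is the antisymmetric matrix of~$\mathbf v\mapsto\bn\times\mathbf v$. In these coordinates we have~$\d A=\frac1\pi(1-\cos\theta)\,\d\theta\,\d\bn$, with~$\d\bn$ the uniform probability on~$\mathbb S^2$. Note that~$\|A\|^2=\frac32$ and~$\|A-I_3\|^2=2-2\cos\theta\le4$. Thus any two rotations are at distance at most~$2$ in~$M_3(\R)$. For~$K\in M_3(\R)$, the function~$A\mapsto K\cdot A$ therefore has oscillation at most~$2\|K\|$. Its gradient, the tangential projection of~$K$, has norm at most~$\|K\|$.

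Fix~$\rho>0$. A \emph{density} is a nonnegative measurable function on~$\SO$ of mass~$\rho$. The flux of a function~$f$ and the von Mises distribution of parameter~$J\in M_3(\R)$ are
\[
\cJ[f]=\int A\,f(A)\,\d A,\qquad M_J(A)=\frac{e^{J\cdot A}}{\cZ(J)},\qquad \cZ(J)=\int e^{J\cdot A}\,\d A.
\]
The equation under study is
\begin{equation}\label{FP}
\partial_tf=\Delta_Af-\nabla_A\cdot\big(f\,\nabla_A(A\cdot\cJ[f])\big)=\nabla_A\cdot\big(f\,\nabla_A(\ln f-A\cdot\cJ[f])\big).
\end{equation}
As in~\cite{F}, we take its well-posedness as given; see~\cite{FL} for the parabolic estimates, written there on the sphere. The solution starting from a density~$f_0$ keeps the mass~$\rho$, is smooth and positive for~$t>0$, and tends weakly to~$f_0$ as~$t\to0$.

The relative entropy~$\cH(f|g)=\int f\ln(f/g)\,\d A$ of two densities is nonnegative, and convex in~$f$. The free energy and its dissipation are
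\[
\cF[f]=\int f\ln f\,\d A-\tfrac12\|\cJ[f]\|^2,\qquad \cD[f]=\int f\,\|\nabla_A(\ln f-A\cdot\cJ[f])\|^2\,\d A.
\]
Let us test~\eqref{FP} against~$\ln f-A\cdot\cJ[f]$, and then against~$K\cdot A$ with~$\|K\|=1$, using the Cauchy--Schwarz inequality in the second case. For~$t>0$ we get
\begin{equation}\label{dissipation}
\frac{\d}{\d t}\cF[f]=-\cD[f],\qquad \Big\|\frac{\d}{\d t}\cJ[f]\Big\|\le\sqrt{\rho\,\cD[f]}.
\end{equation}
The free energy is also nonincreasing up to the initial time\footnote{Let~$p_t(A,B)$ be the transition density of the linear equation obtained by regarding the continuous function~$t\mapsto\cJ[f(t)]$ as given, so that~$f(t,A)=\int p_t(A,B)f_0(B)\,\d B$. The maximum principle gives~$w_t(A):=\int p_t(A,B)\,\d B\le e^{ct}$ for some constant~$c$. Jensen's inequality gives~$\int f(t)\ln(f(t)/w_t)\le\int f_0\ln f_0$. Hence~$\int f(t)\ln f(t)\le\int f_0\ln f_0+c\rho t$, and~$\limsup_{t\to0}\cF[f(t)]\le\cF[f_0]$.}: $\cF[f(t)]\le\cF[f_0]$.

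Finally, we recall two classical results. On a compact connected manifold with Ricci curvature at least~$k>0$, the normalized volume~$\mu$ satisfies
\[
\int\varphi\ln\varphi\,\d\mu\le\frac1{2k}\int\varphi\,\|\nabla\ln\varphi\|^2\,\d\mu
\]
for all smooth~$\varphi>0$ with~$\int\varphi\,\d\mu=1$ (Bakry--\'Emery~\cite{BE}). The same inequality holds for a probability measure proportional to~$e^U\mu$, with the constant multiplied by~$e^{\sup U-\inf U}$ (Holley--Stroock~\cite{HS}). Here~$k=\frac12$, because~$\SO$ is locally isometric to the three-dimensional sphere of radius~$2$. The oscillation of~$U=A\cdot\cJ[f]$ is at most~$2\|\cJ[f]\|\le\sqrt6\,\rho$. Every smooth positive density therefore satisfies
\begin{equation}\label{logsob}
\cH(f|\rho M_{\cJ[f]})\le e^{\sqrt6\rho}\,\cD[f].
\end{equation}

\section{The two families of equilibria, and a variance bound}
\label{sec-variance}

Write~$u=\cos\theta$, so that~$I_3\cdot A=\frac12+u$. Under~$M_{aI_3}$, where~$a\in\R$, the axis~$\bn$ is uniform and independent of~$\theta$. The average of a function of~$u$ is
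\[
\langle\varphi\rangle_a=\frac1{z(a)}\int_0^\pi\varphi(u)\,e^{au}(1-u)\,\d\theta,\qquad z(a)=\int_0^\pi e^{au}(1-u)\,\d\theta.
\]
Averaging~\eqref{rodrigues} and using the invariance of~$\d A$, we find, for all~$A_0\in\SO$,
\[
\cJ[M_{aA_0}]=c_1(a)A_0,\qquad\text{where }c_1(a)=\tfrac13\langle1+2u\rangle_a.
\]
So~$\rho M_{aA_0}$ is a steady state whenever~$a=\rho c_1(a)$.

For~$j=1,2$, the function~$\sin\theta\,(1-u)^je^{au}$ vanishes at~$\theta=0$ and~$\theta=\pi$. Its derivative in~$\theta$ is~$\big(j+(j+1)u-a(1-u^2)\big)(1-u)^je^{au}$, which thus has zero integral. Noting that~$2(1-u)(2+3u)=5(1-u^2)-(1-u)^2$, we obtain
\begin{gather}
3c_1(a)=a\,\langle1-u^2\rangle_a,\label{ibp1}\\
5\langle1-u^2\rangle_a-\langle(1-u)^2\rangle_a=2a\,\langle(1-u)(1-u^2)\rangle_a.\label{ibp2}
\end{gather}

The thresholds are~$\rho_c=6$ and~$\rho^*=\inf_{a>0}a/c_1(a)$. For~$\rho>\rho^*$, we denote by~$\alpha_1^\uparrow(\rho)$ the largest solution of~$a=\rho c_1(a)$. The next lemma shows that it exists and is positive. It also shows that it is the only solution to the right of the minimizer of~$a/c_1(a)$, which is how it is defined in~\cite{F}.

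\begin{lemma}\label{lem-root}
Let~$\rho>\rho^*$, and let~$a_0>0$ be such that~$\rho c_1(a_0)>a_0$. The equation~$a=\rho c_1(a)$ has exactly one solution~$\alpha$ in~$(a_0,+\infty)$, and~$\rho c_1'(\alpha)<1$.
\end{lemma}

\begin{proof}
A solution~$\alpha>a_0$ exists because~$c_1\le1$. Set~$b=1-\frac3\rho$. By~\eqref{ibp1},
\[
\rho c_1(a)-a=\frac{\rho a}{3z(a)}\,g(a),\qquad\text{where }g(a)=\int_0^\pi(b-u^2)\,e^{au}(1-u)\,\d\theta.
\]
We have~$g(a_0)>0$, which forces~$b>0$. Moreover
\[
g''(a)-b\,g(a)=-\int_0^\pi(b-u^2)^2e^{au}(1-u)\,\d\theta<0,
\]
so~$g''<0$ wherever~$g\le0$. In particular~$g$ has no negative local minimum, and so it is nonnegative on~$[a_0,\alpha]$ for any zero~$\alpha>a_0$. Since~$g''(\alpha)<0$, this is possible only if~$g'(\alpha)<0$, which means that~$\rho c_1'(\alpha)<1$. Then~$g$ is negative just to the right of~$\alpha$, which excludes a larger zero.
\end{proof}

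From now on we treat two cases together:
\begin{equation}\label{cases}
\rho>\rho^*\ \text{ and }\ \alpha=\alpha_1^\uparrow(\rho),\qquad\text{or}\qquad\rho<\rho_c\ \text{ and }\ \alpha=0.
\end{equation}
We set~$E_\infty=\{\alpha A_0,\ A_0\in\SO\}$. Every~$\Jeq\in E_\infty$ satisfies~$\rho\cJ[M_{\Jeq}]=\Jeq$. We write~$\Var_J$ for the variance under~$M_J$.

\begin{proposition}\label{prop-variance}
In both cases~\eqref{cases}, the number~$\kappa>0$ given by
\[
\kappa^2=\rho\,\max\Big(c_1'(\alpha),\ \tfrac1{15}\langle(1-u)^2\rangle_\alpha\Big)
\]
is less than~$1$. If~$A_0\in\SO$ and~$A_0^\top K$ is symmetric, then
\begin{equation}\label{variance}
\rho\,\Var_{\alpha A_0}(K\cdot A)\le\kappa^2\|K\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Changing~$A$ into~$A_0A$, we may assume that~$A_0=I_3$. Write~$K=kI_3+S$ with~$S$ symmetric and trace-free, so that~$\|K\|^2=\frac32k^2+\|S\|^2$. By~\eqref{rodrigues},
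\[
K\cdot A=k\,(\tfrac12+u)+\tfrac12(1-u)\,\bn\cdot S\bn.
\]
The variable~$\bn\cdot S\bn$ is independent of~$u$ and has mean zero. Its variance is~$\frac2{15}\Tr S^2=\frac4{15}\|S\|^2$, since~$n_1^4$ and~$n_1^2n_2^2$ have means~$\frac15$ and~$\frac1{15}$ on~$\mathbb S^2$. The variance of~$u$ is~$\frac{\d}{\d a}\langle u\rangle_a|_{a=\alpha}=\frac32c_1'(\alpha)$. Therefore
\[
\Var_{\alpha I_3}(K\cdot A)=c_1'(\alpha)\,\tfrac32k^2+\tfrac1{15}\langle(1-u)^2\rangle_\alpha\,\|S\|^2,
\]
which gives~\eqref{variance}.

If~$\alpha>0$, then~$\rho c_1'(\alpha)<1$ by Lemma~\ref{lem-root}, while~\eqref{ibp2} and~\eqref{ibp1} give
\[
\tfrac\rho{15}\langle(1-u)^2\rangle_\alpha<\tfrac\rho3\langle1-u^2\rangle_\alpha=\rho\,c_1(\alpha)/\alpha=1.
\]
If~$\alpha=0$, the same two identities show that both terms in the maximum are equal to~$\frac13\langle1-u^2\rangle_0=\frac16$, so~$\kappa^2=\frac\rho6<1$.
\end{proof}

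\section{Relative entropy along a line of von Mises distributions}
\label{sec-line}

For a density~$f$ of finite entropy and any~$J\in M_3(\R)$, the definition of~$M_J$ gives
\begin{equation}\label{HJ}
\cH(f|\rho M_J)=\int f\ln f\,\d A-J\cdot\cJ[f]+\rho\ln\frac{\cZ(J)}\rho.
\end{equation}
Both~$\|J\|$ and~$\cZ(J)$ are constant on~$E_\infty$. We set~$\cF_\infty=\frac12\|\alpha I_3\|^2-\rho\ln(\cZ(\alpha I_3)/\rho)$ and~$\cG[f]=\cF[f]-\cF_\infty$. Completing the square, we obtain
\begin{equation}\label{HG}
\cH(f|\rho M_{\Jeq})=\cG[f]+\tfrac12\|\cJ[f]-\Jeq\|^2\qquad\text{for all }\Jeq\in E_\infty.
\end{equation}
Let~$d[f]$ be the distance from~$\cJ[f]$ to~$E_\infty$, and let~$r=\frac\kappa2\ln\frac1\kappa$.

\begin{proposition}\label{prop-line}
If~$f$ is a density of finite entropy with~$d[f]\le r$, then
\begin{equation}\label{sandwich}
\frac{1-\kappa}{2\kappa}\,d[f]^2\le\cG[f]\le\frac1{(1-\kappa)^2}\,\cH(f|\rho M_{\cJ[f]}).
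\end{equation}
\end{proposition}

\begin{proof}
Choose~$A_0\in\SO$ which maximizes~$A_0\cdot\cJ[f]$, and set~$\Jeq=\alpha A_0$ and~$K=\cJ[f]-\Jeq$. As~$\alpha\ge0$, we have~$\|K\|=d[f]$. Differentiating~$(A_0e^{tX})\cdot\cJ[f]$ at~$t=0$, for antisymmetric~$X$, shows that~$A_0^\top\cJ[f]$ is symmetric. Hence so is~$A_0^\top K$. We consider
\[
h(s)=\cH(f|\rho M_{\Jeq+sK})\ge0,\qquad0\le s\le\tfrac1\kappa.
\]
By~\eqref{HJ} and the relation~$\rho\cJ[M_{\Jeq}]=\Jeq$,
\[
h'(0)=-\|K\|^2,\qquad h''(s)=\rho\,\Var_{\Jeq+sK}(K\cdot A)\ge0.
\]
The oscillation of~$sK\cdot A$ is at most~$2r/\kappa=\ln\frac1\kappa$, so~$M_{\Jeq+sK}\le\frac1\kappa M_{\Jeq}$. Since the variance of~$\varphi$ is the minimum over~$m\in\R$ of the mean of~$(\varphi-m)^2$, this bound and~\eqref{variance} give~$h''(s)\le\kappa\|K\|^2$. Thus~$h'(s)\le-(1-\kappa s)\|K\|^2$. We integrate from~$s$ to~$\frac1\kappa$ and use~$h(\frac1\kappa)\ge0$:
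\begin{equation}\label{hlower}
h(s)\ge\frac{(1-\kappa s)^2}{2\kappa}\,\|K\|^2.
\end{equation}
By~\eqref{HG}, we have~$\cG[f]=h(0)-\frac12\|K\|^2$, so~\eqref{hlower} at~$s=0$ is the first inequality in~\eqref{sandwich}. For the second one, convexity gives~$h(0)\le h(1)+\|K\|^2$. With~\eqref{hlower} at~$s=1$, we get
\[
\cG[f]\le h(1)+\tfrac12\|K\|^2\le\Big(1+\frac\kappa{(1-\kappa)^2}\Big)h(1)\le\frac{h(1)}{(1-\kappa)^2},
\]
and~$h(1)=\cH(f|\rho M_{\cJ[f]})$.
\end{proof}

\section{Exponential convergence}
\label{sec-exponential}

We can now prove Theorem~3 of~\cite{F}, with the constants
\[
\delta=\frac{1-\kappa}{2\kappa}\,r^2,\qquad\lambda=\tfrac12(1-\kappa)^2e^{-\sqrt6\rho},\qquad C=1+\frac\rho\lambda.
\]

\begin{theorem}\label{thm-main}
Suppose that~$\rho>\rho^*$ and~$\mathcal E_\infty=\{\rho M_{\alpha_1^\uparrow(\rho)A_0},\ A_0\in\SO\}$, or that~$\rho<\rho_c$ and~$\mathcal E_\infty$ consists of the uniform density of mass~$\rho$. Let~$f_0$ be a nonnegative measurable function of mass~$\rho$ such that~$\cH(f_0|\feq)<\delta$ for some~$\feq\in\mathcal E_\infty$. Then there is~$f_\infty\in\mathcal E_\infty$ such that the solution of~\eqref{FP} starting from~$f_0$ satisfies
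\[
\cH(f(t)|f_\infty)\le C\,e^{-2\lambda t}\,\cH(f_0|\feq)\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
Follow the segment from~$\feq$ to~$f_0$, and then the solution~$f(t)$. On the segment, \eqref{HG} and the convexity of the entropy give~$\cG\le\cH(\,\cdot\,|\feq)\le\cH(f_0|\feq)<\delta$. Afterwards~$\cG$ does not increase, so~$\cG<\delta$ on the whole path. The distance~$d$ is continuous along this path and starts from~$0$. It never takes the value~$r$, where~\eqref{sandwich} would give~$\cG\ge\delta$. Hence Proposition~\ref{prop-line} applies to~$f(t)$ for all~$t\ge0$.

Write~$G(t)=\cG[f(t)]$ and~$J(t)=\cJ[f(t)]$. By~\eqref{sandwich}, \eqref{logsob} and~\eqref{dissipation}, we have~$0\le2\lambda G\le\cD[f]=-G'$ for~$t>0$. Therefore
\begin{equation}\label{decay}
G(t)\le e^{-2\lambda t}G(0)\le e^{-2\lambda t}\,\cH(f_0|\feq).
\end{equation}
As long as~$G>0$, the second part of~\eqref{dissipation} gives
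\[
\|J'\|\le\sqrt{\rho\,\cD[f]}\le\frac{\sqrt\rho\;\cD[f]}{\sqrt{2\lambda G}}=-\sqrt{\frac{2\rho}\lambda}\;\frac{\d}{\d t}\sqrt G.
\]
If~$G$ reaches~$0$, then~$\cD[f]=0$ and~$J$ is constant from that time on. In either case~$J(t)$ has a limit~$J_\infty$, and
\[
\|J(t)-J_\infty\|^2\le\frac{2\rho}\lambda\,G(t).
\]
This extends to~$t=0$ because~$J$ is continuous and~$G(t)\le G(0)$. By~\eqref{sandwich} and~\eqref{decay}, $d[f(t)]$ tends to~$0$. Thus~$J_\infty\in E_\infty$, and~$f_\infty=\rho M_{J_\infty}$ belongs to~$\mathcal E_\infty$. Finally, \eqref{HG} yields
\[
\cH(f(t)|f_\infty)=G(t)+\tfrac12\|J(t)-J_\infty\|^2\le\Big(1+\frac\rho\lambda\Big)G(t),
\]
and we conclude with~\eqref{decay}.
\end{proof}

We close with two comments. The constants depend only on~$\rho$ and~$\kappa$, where~$\kappa=\sqrt{\rho/6}$ for the uniform state and~$\kappa$ is given by one-dimensional integrals for the concentrated states. We have not tried to optimize them. In particular, the factor~$e^{-\sqrt6\rho}$ comes only from~\eqref{logsob}, and any better constant there carries over to~$\lambda$.

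The other steady states play no role above, and we do not revisit their classification or their instability, for which we refer to~\cite{DDFM,F}. The only computation specific to the model is that of Section~\ref{sec-variance}. For another quadratic interaction with a compact orbit of equilibria, the estimate to look for is thus the analogue of~\eqref{variance} in the directions normal to the orbit.

\end{document}
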